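\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Nonlocal chemotaxis beyond blow-up in three dimensions:\\ the local limit can jump in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chemotaxis with a finite sensing radius $r$ has global solutions, whereas its local counterpart, the Keller--Segel system, may blow up. We study the limit $r\to0$ for all times, in $\R^3$ and with a quasi-stationary signal. For arbitrary smooth, compactly supported data, subsequences converge at every time to a measure-valued solution with a signed defect. Our main result is that, unlike in two dimensions, this solution need not be continuous in time. For a class of smooth data shaped like a thin ring, almost the entire population moves from the ring to its centre within a time close to $1/(6\log(1/r))$. Every limit therefore transports mass over a fixed distance in zero time. No subsequence converges locally uniformly in time, and no limit solves a conservation law with a flux that is integrable in time.
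\end{abstract}

\section{Introduction}

A migrating cell does not measure a chemical gradient at a point. It compares signal levels across its membrane or along its protrusions. To account for this, Othmer and Hillen \cite{OH} replaced the gradient in the chemotactic flux by an average over a sphere of radius $r$. Hillen, Painter and Schmeiser \cite{HPS} proved that the resulting model has global solutions in every dimension. They asked whether, and in what sense, these solutions approach those of the Keller--Segel system as $r\to0$.

Krasnianski, Painter, Surulescu and Zhigun \cite{KPSZ} justified such a limit for a large class of adhesion and chemotaxis models, by writing the nonlocal operators as averages of gradients. They require the product of cell density and sensitivity to be bounded. This excludes the classical case of a constant sensitivity, in which the local model blows up \cite{JL,CPZ} and the difference between the two descriptions is greatest. Here we consider that case, for $t>0$ and $x\in\R^3$, with a signal that equilibrates instantly. The two systems to be compared are:
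\begin{enumerate}
\item the nonlocal chemotaxis model
\begin{equation}\label{nl}
\partial_tc_r=\nabla\cdot(\nabla c_r-c_r\mathring\nabla_rv_r),\qquad -\Delta v_r=\kappa c_r,\qquad c_r(0)=c_0,
\end{equation}
in which $\mathring\nabla_ru(x)=\frac{3}{4\pi r}\int_{|\xi|=1}u(x+r\xi)\xi\,d\xi$;
\item the Keller--Segel model
\begin{equation}\label{loc}
\partial_tc=\nabla\cdot(\nabla c-c\nabla v),\qquad -\Delta v=\kappa c,\qquad c(0)=c_0.
\end{equation}
\end{enumerate}
The constant $\kappa$ only fixes the unit of mass. We take $\kappa=16\pi^2$, so that the signal is the convolution of the density with $N(x):=4\pi/|x|$.

Until the solution of \eqref{loc} blows up, convergence is a matter of standard estimates. The substance of the question in \cite{HPS} is what happens afterwards. In two dimensions, Poupaud \cite{Pou} and Dolbeault and Schmeiser \cite{DS} showed that models with a mollified kernel converge, along subsequences, to global measure-valued solutions. Other regularisations were treated formally in \cite{Vel} and rigorously in \cite{LSV}. The planar limits are continuous in time. The reason is that symmetrising the drift \cite{SS} produces a bounded kernel, which makes the approximations uniformly Lipschitz in time in a weak metric; see, e.g., \cite{FT}.

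In three dimensions the symmetrised kernel is unbounded. Continuation past blow-up has been studied for radial solutions (see \cite{Flu} and references therein), but we know of no corresponding result without radial symmetry. New kinds of singularities are possible there. Collapsing filaments were analysed formally in \cite{BB}, and Hou, Nguyen and Song \cite{HNS} constructed solutions of \eqref{loc} that blow up on a circle. Their work describes the solution up to the blow-up time.

We prove two results. Theorem \ref{global} shows that a limit of \eqref{nl} exists for all times, along subsequences, and describes it. Theorem \ref{main}, the main result, shows that the planar picture fails in $\R^3$. There are smooth initial data, independent of $r$, for which every limit has almost all of its mass near the unit circle just before some time $T$, and near the centre of that circle just after $T$. Thus the answer to the question of \cite{HPS} is positive if convergence is understood at each fixed time and along subsequences. It is negative if one asks for convergence that is locally uniform in time, or for a limit that solves \eqref{loc} in any weak sense that implies continuity in time.

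The mechanism is as follows. Across a ring of mass $M$ and radius $R$, the dynamics resembles that of the planar model, and in our units it is supercritical if $M>R$. The cross-section then contracts until it is of order $r$. Such a thin ring pulls on itself with a logarithmically large tension, and formally
\begin{equation}\label{formal}
\frac{dR}{dt}=-\frac{2M}{R^2}\log\frac1r .
\end{equation}
There are two difficulties in making this rigorous. The part of the ring that contracts first may be only just critical, and a moving ring might shed its mass or break up. We deal with the first by an inequality between free energy and dissipation that is uniform in $r$ and is used in the manner of a \L ojasiewicz inequality. We deal with the second by a modulated energy, an idea familiar from the dynamics of Ginzburg--Landau vortices \cite{SaS}. No information on the blow-up profile is needed.

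The paper has the following structure. Section \ref{not} fixes the notation. Section \ref{oper} collects properties of the nonlocal operator and of its averages over circles. Section \ref{sec:global} treats the limit for general data. The collapse of rings is stated and proved in Section \ref{ring}, and Section \ref{disc} discusses the results and their limitations.

\section{Basic notations and function spaces}\label{not}

For $x\in\R^3$ we put $s:=(x_1^2+x_2^2)^{1/2}$ and $p:=(s,x_3)$. We call $\{s=0\}$ the axis, and write $\Gamma$ for the unit circle $\{s=1,\ x_3=0\}$. A function is \emph{axisymmetric} if it depends only on $p$. To an axisymmetric density $c$ we associate the density
$$f(p):=2\pi s\,c(x)$$
on the half-plane $\{s>0\}$. It has the same mass as $c$. We write $df$ for $f\,dp$ and $f(E)$ for $\int_Ef\,dp$. Balls in $\R^3$ are denoted by $B_\ell(x)$ and discs in the $p$-plane by $D_\ell(p)$. For two points $p,p'$ with first coordinates $s,s'$ we set $d:=|p-p'|$. Further,
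$$\Lambda:=\log\frac1r,\qquad \lambda(d):=\log_+\frac1{\max\{d,r\}}\in[0,\Lambda].$$

Narrow convergence of measures means convergence against bounded continuous functions. Positive constants $C$ may change from line to line and never depend on $r$. The symbol $o(1)$ refers to $r\to0$, and $r$ is always assumed to be small.

\section{The operator $\mathring\nabla_r$ and its averages over circles}\label{oper}

By the divergence theorem, $\mathring\nabla_ru=\nabla J_r*u$, where $J_r:=r^{-3}J(\cdot/r)$ and $J$ is the uniform probability density on the unit ball. The adhesion operator of \cite{KPSZ} with constant force has the same form, with $J$ proportional to $(1-|x|)_+$. We cover both by reading $\mathring\nabla_r$ in \eqref{nl} as $\nabla J_r*{}$ under the following hypotheses.

\begin{Assumptions}\label{A1}
The kernel $J\ge0$ is bounded, radial, supported in the closed unit ball, and has integral $1$. The initial density $0\le c_0\in C_c^\infty(\R^3)$ has mass $M>0$.
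\end{Assumptions}

Put $N_r:=J_r*N$ and $\Theta_r(x):=\int_{|y|<|x|}J_r\in[0,1]$. Newton's theorem gives
\begin{equation}\label{newton}
\nabla N_r=\Theta_r\nabla N,\qquad \Theta_rN\le N_r\le\min\{N,C/r\},\qquad \Theta_r=1\text{ and }N_r=N\text{ for }|x|\ge r.
\end{equation}
The field $\nabla N_r$ is bounded and Lipschitz. Hence \eqref{nl} has a unique global smooth solution $c=c_r$, which has mass $M$, decays rapidly in $x$, and is positive for $t>0$. It is axisymmetric if $c_0$ is. It satisfies $\partial_tc+\nabla\cdot(cu)=0$ with $u:=\nabla(N_r*c-\log c)$, and
\begin{equation}\label{energy}
\frac{d}{dt}\F_r(c)=-\D(c),\qquad \F_r(c):=\int c\log c-\frac12\int c\,N_r*c,\qquad \D(c):=\int c|u|^2 .
\end{equation}
We write $\F_0$ for the same functional with $N$ in place of $N_r$. For Lipschitz functions $\phi$,
\begin{equation}\label{length}
\Big|\frac d{dt}\int\phi c\Big|=\Big|\int cu\cdot\nabla\phi\Big|\le\|\nabla\phi\|_\infty\sqrt{M\D}.
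\end{equation}
For smooth vector fields $\xi$ of polynomial growth, symmetrisation yields
\begin{equation}\label{sym}
\int cu\cdot\xi=\int c\,\nabla\cdot\xi-\frac12\iint(\Theta_rN)(x-y)\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\,c(x)c(y)\,dx\,dy.
\end{equation}
In particular, with $V_r:=\int c\,(\Theta_rN)*c\ge0$,
\begin{equation}\label{convex}
\frac d{dt}\int|x|^2c=6M-V_r,\qquad\qquad \frac d{dt}\int\phi c\le\int c\,\Delta\phi\quad\text{for convex }\phi .
\end{equation}
So the second and fourth moments are bounded on bounded time intervals, uniformly in $r$.

We now turn to axisymmetric densities. If $x$ and $y$ lie on the circles given by $p$ and $p'$, at an angle $\vartheta\in[0,\pi]$ from each other, then
$$|x-y|^2=d^2+w^2,\qquad w:=2\sqrt{ss'}\sin(\vartheta/2).$$
Let $\langle\cdot\rangle$ be the mean with respect to $\vartheta$. We define three nonnegative symmetric kernels of $(p,p')$:
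$$k:=\langle N_r\rangle,\qquad k^\perp:=\Big\langle\Theta_rN\frac{d^2}{d^2+w^2}\Big\rangle,\qquad k^\parallel:=\Big\langle\Theta_rN\frac{w^2}{d^2+w^2}\Big\rangle .$$
They satisfy $k^\perp+k^\parallel\le k\le4\pi/d$. Let $\xi$ be an axisymmetric vector field with radial component $\xi_1(p)$, vertical component $\xi_2(p)$ and no swirl. We identify it with the planar field $(\xi_1,\xi_2)$. Then
$$(\xi(x)-\xi(y))\cdot(x-y)=(\xi(p)-\xi(p'))\cdot(p-p')+\frac{w^2}2\Big(\frac{\xi_1(p)}s+\frac{\xi_1(p')}{s'}\Big),$$
and \eqref{sym} becomes
\begin{equation}\label{axi}
\int cu\cdot\xi=\int\Big(\nabla_p\cdot\xi+\frac{\xi_1}s\Big)df-\frac12\iint\Big[\frac{(\xi(p)-\xi(p'))\cdot(p-p')}{d^2}\,k^\perp+\frac{\xi_1(p)}s\,k^\parallel\Big]df\,df .
\end{equation}
The next lemma shows that $k^\perp$ acts like the planar attraction, while $k^\parallel$ is logarithmically large.

\begin{Lemma}[Averages over circles]\label{kern}
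Let $\sigma\in(0,1)$ and $s,s'\ge\sigma/4$. With $C$ depending only on $\sigma$ and $J$:
\begin{enumerate}
\item[(i)] $|k-\frac4s\lambda(d)|+|k^\parallel-\frac4s\lambda(d)|\le C$;
\item[(ii)] $\frac4s\mathbf 1_{\{d\ge r\}}-Cd\le k^\perp\le\frac4s+Cd$ for $d\le1$, and $k^\perp\le C$ for all $d$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $d\ge1$ all three kernels are at most $4\pi$, so let $d\le1$. The range $w\ge\sigma/4$ contributes $O(1)$ to $k$ and $k^\parallel$, and $O(d^2)$ to $k^\perp$. For $w\le\sigma/4$, the mean $\langle\cdot\rangle$ has the density
$$\frac1{\pi\sqrt{ss'-w^2/4}}=\frac1{\pi s}+O(d+w^2)$$
with respect to $dw$. Since $\int_0^{\sigma/4}d^2(d^2+w^2)^{-3/2}dw=1-O(d^2)$, we obtain (ii) from \eqref{newton}.

Also by \eqref{newton}, the integrals of $N_r$ and of $\Theta_rN$ over $0\le w\le\sigma/4$ both equal $4\pi\lambda(d)+O(1)$. Indeed, the range $w\le\max\{d,r\}$ contributes $O(1)$, and on the remaining range both functions equal $4\pi(d^2+w^2)^{-1/2}$. As $d\lambda(d)$ is bounded, $k$ and $k^\perp+k^\parallel$ both equal $\frac4s\lambda(d)+O(1)$. With (ii), this gives (i).
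\end{proof}

\section{Global-in-time limits for general initial data}\label{sec:global}

We start with a regularity criterion that holds uniformly in $r$ away from the axis. It will also be needed in Section \ref{ring}. Criteria of this type are known in the plane \cite{SS,LSV,CLW}; the proof uses the standard point-picking argument.

\begin{Lemma}[Small mass implies boundedness]\label{reg}
For $\sigma,\bar M>0$ there is $m_0>0$ with the following property. Let $c=c_r$ be an axisymmetric solution of \eqref{nl} with $M\le\bar M$. Let $p_0=(s_0,z_0)$ with $s_0\ge\sigma$, and let $\ell\le\sigma/2$. Assume that
$$f(t)(D_\ell(p_0))\le m_0\qquad\text{for all }t\in[t_0-\ell^2,t_0]\text{ with }t\ge0.$$
If $t_0<\ell^2$, assume also that $c_0=0$ for $p\in D_\ell(p_0)$. Then $c(t_0,p_0)\le16\ell^{-2}$.
\end{Lemma}
\begin{proof}
If $t_0<\ell^2$, extend $c$ and the drift $b:=\nabla N_r*c$ by zero to $t<0$. For $p\in D_\ell(p_0)$, the extension is still a continuous weak solution of $\partial_tc=\Delta c-\nabla\cdot(cb)$. Put $\varrho:=\min\{\ell-|p-p_0|,\sqrt{t-t_0+\ell^2}\}$. Let $\varrho^2c$ attain its maximum over $\overline{D_\ell(p_0)}\times[t_0-\ell^2,t_0]$ at $(t_*,x_*)$, and suppose that this maximum exceeds $16$.

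Then $h:=c(t_*,x_*)^{-1/2}<\varrho(t_*,x_*)/4$, and so $c\le4h^{-2}$ on $[t_*-h^2,t_*]\times B_{2h}(x_*)$. By axisymmetry, a ball of radius $a$ centred in $\{s\ge\sigma/2\}$ carries mass at most $C\bar Ma/\sigma$. Since $|b|\le|\nabla N|*c$, splitting the convolution at distance $h$ gives $|b|\le C(\sigma,\bar M)/h$ on $[t_*-h^2,t_*]\times B_h(x_*)$.

The function $h^2c(t_*+h^2\tau,x_*+hy)$ is thus a bounded solution of an equation with bounded drift in the unit cylinder, and it equals $1$ at $(0,0)$. By the interior H\"older estimate \cite[Chapter III, \S10]{LSU}, $\int_{B_h(x_*)}c(t_*)\ge h/C(\sigma,\bar M)$. On the other hand, axisymmetry bounds this integral by $Cm_0h/\sigma$. For small $m_0$ this is a contradiction.
\end{proof}

Let $T_*\in(0,\infty]$ be the maximal existence time of the classical solution of \eqref{loc} in $L^1\cap L^\infty$. The following theorem adapts the construction of \cite{Pou,DS}. The missing bound on the symmetrised kernel is replaced by the first identity in \eqref{convex}.

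\begin{Theorem}[Global limits]\label{global}
Let Assumptions \ref{A1} hold. Every sequence $r\to0$ has a subsequence along which $c_r(t)$ converges narrowly, for every $t\ge0$, to a measure $\mu_t$ of mass $M$. Each such limit has the following properties.
\begin{enumerate}
\item[(i)] On $[0,T_*)$ it is the classical solution $c$ of \eqref{loc}, and $\|c_r-c\|_{L^1\cap L^\infty}\le Cr$ on compact subintervals.
\item[(ii)] The one-sided narrow limits $\mu_{t\pm}$ exist for all $t>0$, and they coincide except at countably many times. For convex $\phi\in C^2$ with bounded Hessian, $\int\phi\,d\mu_{t+}\le\int\phi\,d\mu_{t-}$.
\item[(iii)] The function $t\mapsto\iint_{x\ne y}N(x-y)\,d\mu_t\,d\mu_t$ is locally integrable. There is a Radon measure $\nu$, with values in the positive semidefinite matrices, such that for all $\phi\in C_c^\infty((0,\infty)\times\R^3)$
\begin{equation}\label{defect}
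\int\!\!\int(\partial_t\phi+\Delta\phi)\,d\mu_t\,dt+\frac12\int\!\!\iint_{x\ne y}(\nabla\phi(x)-\nabla\phi(y))\cdot\nabla N(x-y)\,d\mu_t\,d\mu_t\,dt=\int\nabla^2\phi:d\nu .
\end{equation}
\item[(iv)] If $c_0$ is axisymmetric, then for a.a.\ $t$ the measure $\mu_t$ is the sum of an integrable density that is locally bounded off the axis and of at most countably many point masses on the axis.
\end{enumerate}
\end{Theorem}
\begin{proof}
By \eqref{convex}, $V_r$ is bounded in $L^1(0,T)$ for each $T$. By \eqref{sym},
\begin{equation}\label{bv}
\Big|\frac d{dt}\int\phi c_r\Big|\le C\|\nabla^2\phi\|_\infty(M+V_r).
\end{equation}
We apply Helly's theorem to a countable dense set of test functions and use the moment bounds. This gives the convergent subsequence and, together with \eqref{convex}, statement (ii).

(i) The difference $\zeta:=c_r-c$ has zero initial value and solves the heat equation with right-hand side
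$$-\nabla\cdot\big[\zeta\,\nabla N_r*c_r+c\,\nabla N_r*\zeta+c\,(\nabla N_r-\nabla N)*c\big].$$
We have $\|\nabla N_r*\zeta\|_\infty\le C\|\zeta\|_{L^1\cap L^\infty}$ and $\|\nabla N_r-\nabla N\|_{L^1}\le Cr$. As long as $\|\zeta\|_{L^1\cap L^\infty}\le1$, Duhamel's formula and the singular Gronwall lemma therefore give $\|\zeta\|_{L^1\cap L^\infty}\le Cr$. A continuity argument concludes.

(iii) Put $e:=(x-y)/|x-y|$. The positive semidefinite measures $(\Theta_rN)(x-y)\,e\otimes e\,c_r(x)c_r(y)\,dx\,dy\,dt$ have total trace $V_r\,dt$ in the time variable. Along a further subsequence they converge weakly-$*$. Off the diagonal $\{x=y\}$, the limit is $N\,e\otimes e\,d\mu_t\,d\mu_t\,dt$, which proves the integrability. Let $2\nu$ be the part of the limit on the diagonal. For $\xi=\nabla\phi$, the quotient in \eqref{sym} equals $\int_0^1\nabla^2\phi(y+\tau(x-y))\,d\tau:e\otimes e$. Passing to the limit gives \eqref{defect}.

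(iv) We may assume that $V_r\,dt$ converges weakly-$*$ to a measure $\omega$. Take $t>0$ such that $\omega(\{t\})=0$ and the integral in (iii) is finite. A uniformly charged circle has infinite energy, so $\mu_t$ charges no circle around the axis. Every point off the axis thus has a toroidal neighbourhood of arbitrarily small $\mu_t$-measure. By \eqref{bv} and $\omega(\{t\})=0$, a smaller torus has small mass under $c_r(t')$ for all $t'$ near $t$ and all small $r$ in the subsequence. Lemma \ref{reg} bounds $c_r(t)$ near the point, uniformly in $r$. Finally, a line has zero Newtonian capacity, so the restriction of $\mu_t$ to the axis has no nonatomic part.
\end{proof}

\section{Instantaneous collapse of a ring}\label{ring}

We now show that the jumps which Theorem \ref{global}(ii) allows do occur.

\subsection{Problem setting and main result}

\begin{Assumptions}[Ring-shaped data with parameter $\delta$]\label{A2}
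Assumptions \ref{A1} hold, $c_0$ is axisymmetric and supported in $\{\dist(x,\Gamma)<\delta\}$, and
$$1\le M\le1+\delta,\qquad \F_0(c_0)\le-1/\delta .$$
\end{Assumptions}

\begin{Example}
Such data exist for every $\delta\in(0,1)$. Take $M=1+\delta$ and $f_0(p)=Mh^{-2}\psi((p-(1,0))/h)$, where $\psi$ is a smooth probability density supported in the unit disc. Lemma \ref{kern}(i) also holds with $r=0$, and it gives
$$\F_0(c_0)=2M(1-M)\log\frac1h+O(1)\to-\infty\qquad\text{as }h\to0 .$$
The inequalities in Assumptions \ref{A2} can be made strict. They are then stable under small axisymmetric perturbations supported near $\Gamma$.
\end{Example}

\begin{Theorem}[Collapse in time $1/(6\log(1/r))$]\label{main}
For every $\varepsilon\in(0,\frac1{10}]$ there is $\delta>0$ with the following property. If $c_0$ satisfies Assumptions \ref{A2}, then for all sufficiently small $r$ there are times $0<t_r<t_r'\le\varepsilon$ such that:
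\begin{enumerate}
\item[(i)] $\displaystyle\int\dist(x,\Gamma)\,c_r(t)\,dx\le\varepsilon$ for $0\le t\le t_r$;
\item[(ii)] $\displaystyle\int|x|^2c_r(t)\,dx\le\varepsilon+6M(t-t_r')$ for $t\ge t_r'$;
\item[(iii)] $\big|6(t_r'-t_r)\log\frac1r-1\big|\le\varepsilon$, and for $t_r\le t\le t_r'$
$$\Big|\Big(\int s^2c_r(t)\,dx\Big)^{3/2}-1+6(t-t_r)\log\frac1r\Big|\le\varepsilon .$$
\end{enumerate}
\end{Theorem}

Statement (iii) is the integrated form of \eqref{formal}. The proof is given in Section \ref{proof}. We first draw the consequence for the local limit.

\begin{Corollary}[Every limit jumps]\label{jump}
Let $c_0$ be as in Theorem \ref{main}, and let $\mu$ be any limit from Theorem \ref{global}. Then there is $T\in[T_*,\varepsilon]$ with
\begin{equation}\label{jumpeq}
\int\dist(x,\Gamma)\,d\mu_{T-}\le\varepsilon,\qquad\qquad\int|x|^2d\mu_{T+}\le\varepsilon .
\end{equation}
In particular $\mu_{T-}\ne\mu_{T+}$, and:
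\begin{enumerate}
\item[(i)] along no sequence $r\to0$ does $c_r$ converge in $C([0,1];\mathcal M)$, where $\mathcal M$ is the space of finite measures with the narrow topology;
\item[(ii)] the defect $\nu$ in \eqref{defect} charges $\{T\}\times\R^3$, and $\mu$ solves no equation $\partial_t\mu=\sum_{|\alpha|\le n}\partial_x^\alpha j_\alpha$ in which the $j_\alpha$ are measures in $x$ that are locally integrable in $t$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Along a subsequence, $t_r$ and $t_r'$ converge to the same $T\le\varepsilon$. Theorem \ref{main}(i) and (ii) give \eqref{jumpeq}, where we put $\mu_{0-}:=c_0$. No measure of mass $M\ge1$ satisfies both inequalities, because $\dist(x,\Gamma)+|x|\ge1$ and $\varepsilon+\sqrt{2\varepsilon}<1$. As $\mu$ is continuous on $[0,T_*)$, we have $T\ge T_*$.

A uniform limit of continuous curves is continuous, which gives (i). If (ii) failed, then for each test function $\phi$ the map $t\mapsto\int\phi\,d\mu_t$ would have equal one-sided limits at $T$.
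\end{proof}

\subsection{Control near the axis}

We fix $\sigma\in(0,\frac1{10})$ and let $m_0$ be given by Lemma \ref{reg} with $\bar M=2$. From now on, constants depend only on $\sigma$ and $J$.

\begin{Lemma}\label{axis}
There is $t_\sigma\in(0,1]$ with the following property. Let $c_0$ be axisymmetric and vanish in $\{s<4\sigma\}$, and let $M\le2$ and $r<\sigma$. If $\bar t\le t_\sigma$ and $\int_{\{s<4\sigma\}}c_r(t)\le m_0$ on $[0,\bar t]$, then $c_r\le128\sigma^{-2}$ on $[0,\bar t]\times\{s\le3\sigma\}$.
\end{Lemma}
\begin{proof}
Lemma \ref{reg} with $\ell=\sigma/2$ gives $c_r\le C_1:=64\sigma^{-2}$ for $\sigma\le s\le3\sigma$. We write the equation as
$$\partial_tc_r=\Delta c_r-(\nabla N_r*c_r)\cdot\nabla c_r+\kappa(J_r*c_r)c_r .$$
As long as $c_r\le2C_1$ on $\{s\le3\sigma\}$, the maximum principle in $\{s<2\sigma\}$ gives $c_r\le C_1e^{2\kappa C_1t}$ there. This is less than $2C_1$ for $t\le t_\sigma:=1/(4\kappa C_1)$, and the claim follows by continuity.
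\end{proof}

\begin{Definition}
An axisymmetric density $c=c_r(t)$ with $\D(c)<\infty$ is \emph{admissible} if
$$1\le M\le2,\qquad\int|x|^4c\le500,\qquad c\le128\sigma^{-2}\ \text{ on }\{s\le2\sigma\}.$$
It \emph{has a core} if $f(D_r(p_0))\ge\Lambda^{-1/2}$ for some $p_0$.
\end{Definition}

All estimates below, including the terms $o(1)$, are uniform over admissible densities. For such a density we put
$$A:=-\F_r(c),\qquad g:=f\mathbf 1_{\{s>\sigma\}},\qquad H:=\int g\log g\,dp,\qquad L:=\iint\frac4s\lambda(d)\,dg\,dg .$$
We repeatedly use that a planar density with bounded mass and bounded second moment has entropy bounded from below. The same holds in $\R^3$.

The part of $c$ in $\{s\le\sigma\}$ has bounded density, hence bounded entropy and bounded Newtonian potential. It therefore contributes $O(1)$ to the double integrals of $k$, $k^\perp$ and $k^\parallel$. Also, $\int|\log(2\pi s)|\,dg\le C$. Lemma \ref{kern} gives
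\begin{equation}\label{basic}
A=\frac L2-H+O(1),\qquad H\ge-C,\qquad L\le C\Lambda,\qquad\iint k^\perp df\,df\le C,\qquad\iint k^\parallel df\,df=L+O(1).
\end{equation}
In particular $A\le C\Lambda$. Taking $\xi=(2s,0)$ in \eqref{axi} and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{tension}
\int cu\cdot\nabla(s^2)=-L+O(1),\qquad\qquad L\le C(1+\sqrt\D).
\end{equation}

\subsection{Energy and dissipation}

Our tool is a local virial identity in the cross-section. It is the counterpart of the Pohozaev identity behind mass quantisation in the plane, cf.\ \cite{CLW}. For $p_0=(s_0,z_0)$ and $\ell>0$ we set
$$m_\ell:=f(D_\ell(p_0)),\qquad\beta_\ell:=\int_{|p-p_0|\ge\ell}\frac{\ell}{|p-p_0|}\,df,\qquad q_\ell:=\iint_{D_\ell(p_0)^2}\Big(\frac1{s_0}-\frac{k^\perp}4\Big)df\,df .$$
We write $m_\ell(p_0)$, $\beta_\ell(p_0)$ and $q_\ell(p_0)$ when the centre varies. By Fubini's theorem,
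\begin{equation}\label{gap}
\int_0^\infty\beta_\ell(p_0)\,\frac{d\ell}\ell=M\qquad\text{for every }p_0 .
\end{equation}
Hence any wide range of scales contains one at which $\beta_\ell$ is small.

\begin{Lemma}[Local virial identity]\label{virial}
Let $c$ be admissible, $s_0\ge\sigma$ and $\ell\le\sigma/4$. Then
\begin{equation}\label{poh}
\Big|m_\ell\Big(\frac{m_\ell}{s_0}-1\Big)-q_\ell\Big|\le C\big(\beta_\ell+\ell(1+\sqrt\D)\big),
\end{equation}
and the integrand of $q_\ell$ satisfies
\begin{equation}\label{qb}
-C\ell\le\frac1{s_0}-\frac{k^\perp}4\le\frac{\mathbf 1_{\{d<r\}}}{s_0}+C\ell\qquad\text{on }D_\ell(p_0)^2 .
\end{equation}
\end{Lemma}
\begin{proof}
Inequality \eqref{qb} follows from Lemma \ref{kern}(ii). In \eqref{axi} take $\xi=(p-p_0)\chi(|p-p_0|/\ell)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.

The left-hand side is $O(\ell\sqrt\D)$. By \eqref{basic} and \eqref{tension}, the two terms containing $\xi_1/s$ are $O(\ell(1+\sqrt\D))$. The divergence term is $2m_\ell+O(\beta_\ell)$. In the term with $k^\perp$, the pairs in $D_\ell(p_0)^2$ contribute $-\frac12\iint_{D_\ell(p_0)^2}k^\perp=-2m_\ell^2/s_0+2q_\ell$.

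For the other pairs, say with $|p'-p_0|\ge\ell$, we have $|\xi(p)-\xi(p')|/d\le C\ell/|p'-p_0|$. Moreover $k^\perp\le C$ whenever one of the two points lies in $D_{2\ell}(p_0)$. This follows from Lemma \ref{kern}(ii) if both points lie in $\{s\ge\sigma/4\}$, and from $d\ge\sigma/4$ otherwise. These pairs therefore contribute $O(\beta_\ell)$.
\end{proof}

The first consequence is that, without a core, a very negative free energy forces a very large dissipation. We use the sharp logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL,Bec}. It states that a density $h\ge0$ on $\R^2$, with mass $m$, finite entropy and compact support, satisfies
\begin{equation}\label{hls}
\iint h(p)h(p')\log\frac1{|p-p'|}\,dp\,dp'\le\frac m2\int h\log\frac hm\,dp+\frac{m^2}2(1+\log\pi).
\end{equation}

\begin{Lemma}[Densities without a core]\label{nocore}
If $c$ is admissible and has no core, then $A\le C(1+\D)^{1/4}$.
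\end{Lemma}
\begin{proof}
We may assume $A\ge0$. Put $K:=(1+\D)^{1/4}$ and $\ell_0:=\frac\sigma4K^{-4}$. Integrating \eqref{gap} against $df(p_0)$, we find $\ell\in[\ell_0e^{-K},\ell_0]$ with $\int\beta_\ell(p)\,df\le M^2/K$. For this $\ell$,
$$\log(1/\ell)\le CK,\qquad\qquad\ell(1+\sqrt\D)\le C/K .$$
As there is no core, \eqref{qb} gives $q_\ell(p)\le C(\Lambda^{-1/2}+\ell)$ whenever $s\ge\sigma$.

Consider a grid of squares $Q$ of side $\ell/2$. Put $m_Q:=g(Q)$ and $s_Q:=\inf\{s:p\in Q,\ s>\sigma\}$, and ignore squares with $m_Q=0$. We claim that
\begin{equation}\label{excess}
\frac{m_Q}{s_Q}\le1+\gamma,\qquad\gamma:=C(K^{-1}+\Lambda^{-1/2}).
\end{equation}
Only squares with $m_Q>\sigma$ need checking. For $p\in Q$ with $s>\sigma$ we have $Q\subset D_\ell(p)$, so $m_\ell(p)\ge m_Q>\sigma$. Then \eqref{poh} yields
$$\frac{m_Q}{s_Q}-1\le C\big(\beta_\ell(p)+K^{-1}+\Lambda^{-1/2}\big).$$
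Averaging over $Q$ with respect to $g/m_Q$ proves \eqref{excess}.

Next, $\lambda(d)\le\log(1/\ell)+\log_+(\ell/d)$. A uniformly random translate of the grid separates $p$ from $p'$ with probability at most $Cd/\ell$, and $(d/\ell)\log_+(\ell/d)\le1$. So for some translate
$$L\le CK+\sum_Q\frac4{s_Q}\iint_{Q\times Q}\log\frac\ell d\,dg\,dg .$$
Put $H_Q:=\int_Qg\log(g|Q|/m_Q)\,dp$, which is nonnegative by Jensen's inequality. By \eqref{hls}, the integral over $Q\times Q$ is at most $\frac12m_QH_Q+Cm_Q^2$. Moreover $\sum_QH_Q=H-\int\bar g\log\bar g\le H+C$, where $\bar g$ is the average of $g$ on each square. With \eqref{excess} we obtain $L/2\le(1+\gamma)(H+C)+CK$. By \eqref{basic},
$$A\le\gamma(H+C)+CK .$$
Since $A\ge0$, \eqref{basic} and \eqref{tension} give $H+C\le L/2+C\le C\min\{K^2,\Lambda\}$. This minimum is at most $K^2$ and at most $K\Lambda^{1/2}$. Hence $\gamma(H+C)\le CK$.
\end{proof}

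For densities with a core we use a modulated energy. Fix a smooth nonincreasing function $\varphi_0(s)$ that is constant near $s=0$ and for large $s$, with $\varphi_0=2/s$ on $[\sigma,3]$ and $\varphi_0\ge2/s$ on $[3,\infty)$. Then $\inf\varphi_0>0$. With $\varphi:=M\varphi_0$ we define
\begin{equation}\label{Z}
Z:=\frac{\F_r(c)}\Lambda+\int\varphi\,df-2M,\qquad\qquad Z':=\int cu\cdot\nabla\varphi-\frac\D\Lambda .
\end{equation}
Along a solution, $Z'=dZ/dt$. If all of the mass forms one ring of thickness $r$ and radius in $[\sigma,3]$, then $Z$ vanishes to leading order, whatever that radius is.

\begin{Lemma}[Densities with a core]\label{core}
Let $c$ be admissible and have a core, and let $\D\le\Lambda^3$. Then there is a disc $D$ of radius $o(1)$, whose centre has first coordinate $R\in[\sigma,3]$, such that $\eta:=M-f(D)$ satisfies:
\begin{enumerate}
\item[(i)] $L=\dfrac{4M^2}R\Lambda+O(\eta\Lambda)+o(\Lambda)$, and $\D\ge\Lambda^2/C$;
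\item[(ii)] $\eta\le CZ+o(1)$;
\item[(iii)] $Z'\le C\Lambda\eta+o(\Lambda)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $f(D_r(p_0))\ge\Lambda^{-1/2}$ and $R:=s_0$. Since $c$ is bounded on $\{s\le2\sigma\}$, we have $R\ge2\sigma-r$. By \eqref{gap} there are scales
$$\ell_1\in\big[r,\,re^{\Lambda^{3/4}}\big],\qquad\ell_2\in\big[\Lambda^{-2}e^{-\Lambda^{3/4}},\,\Lambda^{-2}\big]\qquad\text{with}\qquad\beta_{\ell_1},\beta_{\ell_2}\le2\Lambda^{-3/4}.$$
We take $D:=D_{\ell_1}(p_0)$ and put $m:=m_{\ell_1}=M-\eta$ and $m':=m_{\ell_2}$.

\emph{The core is at least critical.} At scale $\ell_1$, \eqref{poh} and \eqref{qb} give $m(m/R-1)\ge-C\Lambda^{-3/4}$. As $m\ge\Lambda^{-1/2}$, it follows that
\begin{equation}\label{crit}
m/R\ge1-o(1).
\end{equation}
In particular $R\le3$ and $m\ge\sigma$.

\emph{There is almost no mass between the two scales.} A point outside $D$ and within distance $r$ of $D$ lies in $D_{2\ell_1}(p_0)\setminus D$. This annulus has mass at most $2\beta_{\ell_1}$. So \eqref{qb} gives $q_{\ell_2}-q_{\ell_1}\le(m'-m)^2/R+o(1)$. The right-hand side of \eqref{poh} is $o(1)$ at both scales, and subtracting the two identities yields
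$$(m'-m)\Big(\frac{2m}R-1\Big)\le o(1).$$
By \eqref{crit}, $m'-m=o(1)$.

(i) We split the pairs in the definition of $L$. On $D\times D$ we have $\lambda(d)=\Lambda-o(\Lambda)$. If one point lies in $D$ and the other outside $D_{\ell_2}(p_0)$, then $\lambda(d)=o(\Lambda)$. The annulus between the two scales has mass $o(1)$. The pairs with both points outside $D$ contribute between $0$ and $4\eta\Lambda\int_{D^c}s^{-1}dg$. Hence
\begin{equation}\label{Lb}
\frac{4m^2}R-o(1)\le\frac L\Lambda\le\frac{4m^2}R+4\eta\int_{D^c}\frac{dg}s+o(1).
\end{equation}
This proves the formula for $L$. It also gives $L\ge\Lambda/C$, so $\D\ge\Lambda^2/C$ by \eqref{tension}.

(ii) By Jensen's inequality on $D$, $H\ge m\log(m/|D|)-C=2m\Lambda-o(\Lambda)$. Furthermore $\int_D\varphi\,df=2Mm/R+o(1)$, and $2/s\le\varphi/M$ for $s>\sigma$. Combining these with \eqref{basic} and \eqref{Lb},
\begin{align*}
Z&\ge2m-\frac{2m^2}R-\frac\eta M\int_{D^c}\varphi\,df+\frac{2Mm}R+\int_{D^c}\varphi\,df-2M-o(1)\\
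&=2\eta\Big(\frac mR-1\Big)+\frac mM\int_{D^c}\varphi\,df-o(1).
\end{align*}
By \eqref{crit}, $m\ge\sigma$ and $\inf\varphi_0>0$, the last line is at least $\eta/C-o(1)$.

(iii) Since $\int c|u-\Lambda\nabla\varphi|^2\ge0$, we have $\D/\Lambda\ge2\int cu\cdot\nabla\varphi-\Lambda\int c|\nabla\varphi|^2$. Therefore
$$Z'\le\Lambda\int|\varphi'|^2df-\int cu\cdot\nabla\varphi .$$
The first integral is at most $4M^2m/R^4+C\eta+o(1)$. For the second we use \eqref{axi} with $\xi=(\varphi',0)$, together with \eqref{basic}. As $-\varphi'\ge0$ and $k^\parallel\ge0$, we may discard all pairs outside $D\times D$:
$$\int cu\cdot\nabla\varphi=\frac12\iint\frac{-\varphi'(s)}s\,k^\parallel\,df\,df+O(1)\ge\frac M{R^3}\cdot\frac{4m^2}R\Lambda-o(\Lambda).$$
The leading terms cancel up to $4Mm\eta\Lambda/R^4$, which proves (iii).
\end{proof}

\subsection{Behaviour of the nonlocal model as $r\to0$}\label{proof}

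\begin{proof}[Proof of Theorem \ref{main}]
We take $\sigma:=\sqrt\varepsilon/12$. Then we choose $\delta$ small depending on $\sigma$ and $J$, and finally $r$ so small that all terms $o(1)$ are at most $\delta$. The constants $C$ do not depend on $\delta$.

Let $t_r'$ be the largest time in $(0,t_\sigma]$ up to which $\int_{\{s<4\sigma\}}c_r(t)\le m_0$. By \eqref{convex}, the fourth moment is at most $500$ for $t\le1$. So, by Lemma \ref{axis}, $c_r(t)$ is admissible for $0<t\le t_r'$. The function $A(t)$ is nondecreasing with $dA/dt=\D$. Since $\F_r(c_0)\to\F_0(c_0)$, we have $1/(2\delta)\le A(0)\le\Lambda^{7/8}/2$ for small $r$. By \eqref{basic},
\begin{equation}\label{total}
\int_0^{t_r'}\D\,dt\le A(t_r')\le C\Lambda .
\end{equation}
Let $t_r$ be the first time at which $A=\Lambda^{7/8}$, or $t_r:=t_r'$ if there is no such time before $t_r'$.

\emph{Step 1: the ring contracts without moving.} By Lemmas \ref{nocore} and \ref{core}(i), at each time in $(0,t_r']$ either $\D\ge A^4/C$ or $\D\ge\Lambda^2/C$. Using $A$ as the variable of integration, we get
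$$t_r\le C\int_{1/(2\delta)}^{\Lambda^{7/8}}(A^{-4}+\Lambda^{-2})\,dA\le C\delta,\qquad\int_0^{t_r}\sqrt\D\,dt\le C\int_{1/(2\delta)}^{\Lambda^{7/8}}(A^{-2}+\Lambda^{-1})\,dA\le C\delta .$$
By \eqref{length},
\begin{equation}\label{near}
\int\dist(x,\Gamma)\,c_r(t)\le C\delta\qquad\text{for }t\le t_r .
\end{equation}
This proves (i). It also shows that the mass in $\{s\le5\sigma\}$ is at most $C\delta<m_0/4$ up to time $t_r$. As $t_r\le C\delta<t_\sigma$, we conclude that $t_r<t_r'$.

\emph{Step 2: the ring reaches the axis quickly.} Let $E$ be the set of times in $[t_r,t_r']$ at which $\D>\Lambda^3$. By \eqref{total},
\begin{equation}\label{E}
|E|\le C\Lambda^{-2},\qquad\qquad\int_E\sqrt\D\,dt\le C\Lambda^{-1/2}.
\end{equation}
At all other times in $[t_r,t_r']$ there is a core. Otherwise Lemma \ref{nocore} would give $\Lambda^{7/8}\le A\le C\Lambda^{3/4}$. Hence $\D\ge\Lambda^2/C$ throughout $[t_r,t_r']$, and \eqref{total} yields
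\begin{equation}\label{fast}
t_r'-t_r\le C/\Lambda .
\end{equation}
In particular $t_r'\le C\delta<t_\sigma$. By the definition of $t_r'$, the mass in $\{s<4\sigma\}$ at time $t_r'$ is therefore equal to $m_0$.

\emph{Step 3: the ring keeps its mass.} Since $\F_r\le0$ and $\varphi(1)=2M$, \eqref{near} gives
$$Z(t_r)\le2M(M-1)+C\delta\le C\delta .$$
On $E$ we have $Z'\le C\sqrt\D-\D/\Lambda\le0$. At the other times in $[t_r,t_r']$, Lemma \ref{core}(ii) and (iii) give $Z'\le C\Lambda(Z_++\delta)$. By \eqref{fast} and Gronwall's lemma, $Z\le C\delta$ on $[t_r,t_r']$. Lemma \ref{core}(ii) then shows that
\begin{equation}\label{eta}
\eta\le C\delta\qquad\text{on }[t_r,t_r']\setminus E .
\end{equation}
Put $X(t):=\int s^2c_r(t)$. By \eqref{eta}, the bound on the fourth moment, \eqref{tension} and Lemma \ref{core}(i),
\begin{equation}\label{X}
X=R^2+O(\sqrt\delta),\qquad\frac{dX}{dt}=-\frac4R\Lambda+O(\delta\Lambda)\qquad\text{on }[t_r,t_r']\setminus E .
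\end{equation}

\emph{Step 4: conclusion.} Let $\phi(s)$ be Lipschitz with $\mathbf 1_{[0,4\sigma]}\le\phi\le\mathbf 1_{[0,5\sigma]}$. On $[t_r,t_r']$, the integral $\int\phi c_r$ rises from below $m_0/4$ to at least $m_0$. By \eqref{length} and \eqref{E}, its variation on $E$ is $o(1)$. So there is $t_*\in[t_r,t_r']\setminus E$ with $\int\phi c_r(t_*)\ge m_0/2$. At that time $\eta<m_0/2$ by \eqref{eta}. The disc $D$ must therefore meet $\{s\le5\sigma\}$, and $R\le6\sigma$.

By \eqref{X}, $X(t_*)\le36\sigma^2+C\sqrt\delta$. Applying \eqref{convex} to the convex functions $s^2$ and $x_3^2$, we obtain
$$X(t_r')\le\frac\varepsilon4+C\sqrt\delta,\qquad\qquad\int x_3^2\,c_r(t_r')\le M\delta^2+2Mt_r'\le C\delta .$$
For small $\delta$, these bounds and \eqref{convex} prove (ii).

Finally, \eqref{X} and $R\ge\sigma$ give $\frac d{dt}X^{3/2}=-6\Lambda+O(\sqrt\delta\,\Lambda)$ outside $E$. On $E$ we use $|\frac d{dt}X^{3/2}|\le C\sqrt\D$ and \eqref{E}. By \eqref{near} and the moment bound, $X(t_r)=1+O(\sqrt\delta)$. Integrating and using \eqref{fast},
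$$\big|X(t)^{3/2}-1+6\Lambda(t-t_r)\big|\le C\sqrt\delta\qquad\text{on }[t_r,t_r'].$$
For small $\delta$ this is the second inequality in (iii). The first follows by taking $t=t_r'$.
\end{proof}

\section{Discussion}\label{disc}

We have followed the limit of vanishing sensing radius past blow-up in three dimensions. A limit always exists along subsequences, and it solves the Keller--Segel system up to a signed defect. In the plane, the corresponding defect is bounded in time. In space, it can be concentrated at a single instant and can move almost the whole population over a distance of order one. The possible jumps in Theorem \ref{global} are therefore a feature of the problem. Any notion of global solution of \eqref{loc} that is meant to include the limits of \eqref{nl} has to allow them.

This has a consequence for modelling. A small sensing radius is often taken as a reason to replace the nonlocal model by the local one. For filament-like aggregates this is not justified once they have concentrated, because their speed is proportional to $\log(1/r)$ and has no finite limit. By Theorem \ref{main}(iii), the leading-order collapse time does not depend on the shape of the kernel $J$. None of this conflicts with \cite{KPSZ}, whose hypotheses exclude a constant sensitivity.

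Several questions remain open. We have not shown that the limit in Theorem \ref{global} is unique, or that the jump takes place exactly at the first blow-up time $T_*$. We also show only that the mass arrives within an arbitrarily small distance of the centre, and not that a point mass forms at the very instant of the jump. Our examples are axisymmetric. Without this symmetry, a thin ring may break into beads before it collapses, as the formal analysis in \cite{BB} suggests for filaments. Finally, we have treated a quasi-stationary signal, whereas \cite{HPS,KPSZ} allow the signal to evolve in time. In that case a moving filament should feel a drag that is also of order $\log(1/r)$, and one may expect motion by curvature at finite speed in place of a jump.

\end{document}
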